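# Chern classes from the holomorphic period of the mirror: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of Libgober's formula, which recovers the Chern classes of a Calabi–Yau hypersurface in a toric Fano manifold from the holomorphic period of its mirror. One comparison of coefficients yields both the uniqueness of this period and its expansion. Secondary fans, Gröbner fans and indicial ideals are not needed, and the hypothesis on these fans in the original theorem can be dropped.*

## 0. Introduction

Hosono, Klemm, Theisen and Yau [HKTY] noticed that one period of the mirror carries the Chern numbers of a Calabi–Yau complete intersection threefold $V$. Let $\sum C(m)x^m$, with $C(0)=1$, be the period which is holomorphic at a maximal degeneracy point. Its coefficients are ratios of factorials, so the $\Gamma$-function extends them to a function $C(\rho)$. In terms of the triple intersection numbers $K_{ijk}$ and $\partial_{\rho_j}=\partial/\partial\rho_j$, their identities read

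$$\int_V c_2J_i=\frac{3}{\pi^2}\sum_{j,k}K_{ijk}\,\partial_{\rho_j}\partial_{\rho_k}C(0),\qquad \int_V c_3=\frac1{6\zeta(3)}\sum_{i,j,k}K_{ijk}\,\partial_{\rho_i}\partial_{\rho_j}\partial_{\rho_k}C(0).\tag{0.1}$$

Libgober [L] found the form they take in every dimension, for hypersurfaces in toric Fano manifolds. His proof compares a short computation of characteristic classes with a description of the holomorphic period. That description rests on the theorem of Hosono, Lian and Yau on maximal degeneracy points. This theorem covers more general fans, and is obtained through the secondary fan, the Gröbner fan, and Stanley–Reisner and indicial ideals ([HLY], [H]). The later papers [I] and [AGIS] find the $\Gamma$-class in the periods of other cycles, which takes considerably more work.

This note replaces the appeal to [HLY] by a few lines. Each exponent $m$ has its own differential equation, and a single coefficient of that equation expresses the $m$-th term of any holomorphic solution through its constant term. Only textbook facts about toric manifolds and multiplicative sequences are quoted.

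Let $\Delta\subset\mathbf R^d$ be a Fano polytope, that is, a lattice polytope with the origin in its interior such that the vertices of each facet form a basis of $\mathbf Z^d$. Let $\mu_1,\dots,\mu_p$ be its vertices and put $r=p-d$, $n=d-1$. The cones over the faces of $\Delta$ define a toric Fano manifold $X$, with toric divisor classes $D_1,\dots,D_p$ and ample anticanonical class $H=\sum D_i$. Let $V\subset X$ be a smooth anticanonical hypersurface. Choose a basis $J=(J_1,\dots,J_r)$ of $H^2(X,\mathbf Z)$ such that

> **(A)** each $J_k$ is a non-negative combination of the $D_i$, and $H$ is a non-negative combination of the $J_k$.

Every nef class on $X$ is a non-negative combination of the $D_i$ ([CLS], §§4.3, 6.3). Under assumption $(**)$ of [L], the basis used there generates the closed Kähler cone, so it satisfies (A). But a basis satisfying (A) exists for every $X$: take for $J_1$ the primitive class on the ray of $H$, complete it to a basis, and add a large multiple of $J_1$ to the other members to make them ample.

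Define integral linear forms $\ell_1,\dots,\ell_p$ and $s$ in $r$ variables by

$$D_i=\ell_i(J),\qquad s=\ell_1+\dots+\ell_p,$$

so that $H=s(J)$. The mirror family $\{f=0\}\subset(\mathbf C^*)^d$ and its periods are given by

$$f=a_0+\sum_{i=1}^p a_it^{\mu_i},\qquad \Pi(a)=\int_\alpha\frac1f\,\frac{dt_1}{t_1}\cdots\frac{dt_d}{t_d},$$

where $\alpha$ is a $d$-cycle in the complement of $f=0$. The canonical coordinates $x_1,\dots,x_r$ of [HLY] and [L] are determined by

$$x^m=\prod_{i=1}^p(-a_i/a_0)^{\ell_i(m)}\qquad(m\in\mathbf Z^r).$$

We call $\Pi$ *holomorphic at $x=0$* if a branch of $a_0\Pi$ is given by a convergent power series in $x$. Finally, put

$$K_{i_1\dots i_n}=\int_VJ_{i_1}\cdots J_{i_n}.\tag{0.2}$$

By the normalization adopted in [L], these numbers are the values of the $n$-point function of the mirror at the maximal degeneracy point. As in [L], no other property of that function enters.

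**Theorem.** *Let $J$ satisfy (A).*

*(i) The point $x=0$ is a maximal degeneracy point: up to a constant factor, exactly one non-zero period is holomorphic there. For this period $a_0\Pi$ is proportional to*

$$\sum_{m\in\mathbf Z_{\ge0}^r}C(m)x^m,\qquad C(\rho)=\frac{\Gamma(1+s(\rho))}{\prod_{i=1}^p\Gamma(1+\ell_i(\rho))}.\tag{0.3}$$

*(ii) Let $\{Q_k\}$ be the multiplicative sequence of $1/\Gamma(1+z)$, and let $c_i=c_i(V)$. For $0\le k\le n$ and any indices $i_1,\dots,i_{n-k}$,*

$$\int_VQ_k(c_1,\dots,c_k)\,J_{i_1}\cdots J_{i_{n-k}}=\frac1{k!}\sum_{j_1,\dots,j_k=1}^r\frac{\partial^kC}{\partial\rho_{j_1}\cdots\partial\rho_{j_k}}(0)\;K_{j_1\dots j_k\,i_1\dots i_{n-k}}.\tag{0.4}$$

Part (ii) is the theorem of [L], with the range of summation that its proof gives and without assumption $(**)$. Part (i) is what [L] takes from [HLY].

Section 1 computes the $\Gamma$-sequence of $V$. This step is Libgober's, and we give it in full; compare also [H], §6, for threefolds. Section 2 contains the simplification and proves the theorem. Section 3 gives examples and shows that $C(\rho)$ depends only on the period.

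## 1. The $\Gamma$-sequence of the hypersurface

Consider the multiplicative group of classes $1+e_1+e_2+\cdots$ with $e_k\in H^{2k}(V,\mathbf R)$. By the definition of a multiplicative sequence ([Hi], §1),

$$Q(1+e_1+e_2+\cdots)=\sum_{k\ge0}Q_k(e_1,\dots,e_k)$$

is an endomorphism of this group, and $Q(1+z)=1/\Gamma(1+z)$ for $z\in H^2(V,\mathbf R)$. Functions of cohomology classes are evaluated by their Taylor series at $0$. Classes on $X$ are restricted to $V$ without change of notation.

**Lemma.** *In $H^*(V,\mathbf R)$ one has $\sum_kQ_k(c_1,\dots,c_k)=C(J)$.*

**Proof.** The total Chern class of a smooth complete toric variety is $\prod(1+D_i)$ ([CLS], §13.1), and the normal bundle of $V$ has first Chern class $H$. Hence $c(V)(1+H)=\prod(1+D_i)$. Applying $Q$ gives

$$Q(c(V))=\frac{\Gamma(1+H)}{\prod\Gamma(1+D_i)}=C(J).\qquad\square$$

## 2. The holomorphic period of the mirror

Let $L=\{l\in\mathbf Z^p:\sum l_i\mu_i=0\}$. The group $H^2(X,\mathbf Z)$ is the lattice dual to $L$, with $D_i(l)=l_i$ ([CLS], §§4.2, 12.3). Therefore $m\mapsto\ell(m)=(\ell_1(m),\dots,\ell_p(m))$ is an isomorphism $\mathbf Z^r\to L$, with inverse $m_k=J_k(l)$. Reading inequalities componentwise, condition (A) gives

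$$\ell(m)\ge0\ \Longrightarrow\ m\ge0\ \Longrightarrow\ s(m)\ge0.\tag{2.1}$$

Put $\partial_i=\partial/\partial a_i$. The multi-index symbols $a^u$, $\partial^u$, $u!$ and $|u|$ involve the indices $1,\dots,p$ only.

**Proof of the theorem.** *Uniqueness and formula (0.3).* Suppose that the period $\Pi$ is holomorphic at $x=0$, so that

$$\Pi=\frac1{a_0}\sum_{m\ge0}b_mx^m=\sum_{m\ge0}(-1)^{s(m)}\,b_m\,a_0^{-1-s(m)}a^{\ell(m)}.\tag{2.2}$$

This is a convergent Laurent series in $a_0,\dots,a_p$, in which different $m$ give different monomials. Fix $m\ge0$ and put $\sigma=s(m)$, which is non-negative by (2.1). Write $\ell(m)=u-v$, where $u,v\ge0$ have disjoint supports. Then

$$\partial^u\,\Pi=\partial_0^{\sigma}\partial^v\,\Pi.\tag{2.3}$$

Indeed, $|u|=\sigma+|v|$ and $\sum u_i\mu_i=\sum v_i\mu_i$, so both operators send $1/f$ to $(-1)^{|u|}\,|u|!\;t^{\sum u_i\mu_i}/f^{|u|+1}$.

Now compare the coefficients of $a_0^{-1-\sigma}a^{-v}$ in (2.3). Each operator shifts all exponents by a fixed vector, so just one term of (2.2) can contribute to each side. On the left it is the $m$-th term, and $\partial^ua^{u-v}=u!\,a^{-v}$. On the right it is the initial term $b_0/a_0$, which $\partial^v$ kills unless $v=0$. After cancelling $(-1)^\sigma$ we obtain

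$$u!\;b_m=\begin{cases}\sigma!\;b_0&\text{if }v=0,\\[2pt]0&\text{if }v\ne0.\end{cases}\tag{2.4}$$

Since $1/\Gamma(1+z)$ vanishes at the negative integers, both cases say that $b_m=C(m)\,b_0$.

*Existence.* Put $y_i=-a_i/a_0$, assume $\sum|y_i|<1$, and integrate the geometric series $a_0/f=\sum_{N\ge0}\big(\sum_i y_it^{\mu_i}\big)^N$ over the torus $|t_1|=\dots=|t_d|=1$. Only monomials $y^l$ with $l\in L$ and $l\ge0$ survive. By (2.1), each of them is $x^m$ for some $m\ge0$. So $a_0\Pi$ is a power series in $x$ with constant term $(2\pi i)^d$. It converges absolutely at a point with all $x_k\neq0$, and hence on a polydisc about $0$. This proves (i).

*Formula (0.4).* The part of degree $2k$ of the Lemma is

$$Q_k(c_1,\dots,c_k)=\frac1{k!}\sum_{j_1,\dots,j_k=1}^r\frac{\partial^kC}{\partial\rho_{j_1}\cdots\partial\rho_{j_k}}(0)\,J_{j_1}\cdots J_{j_k}.$$

Multiply by $J_{i_1}\cdots J_{i_{n-k}}$, integrate over $V$, and use (0.2). $\square$

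The equations (2.3) belong to the Gelfand–Kapranov–Zelevinsky system of the mirror. Nothing else about $\Pi$ was used to reach (2.4), so uniqueness holds among all solutions of that system, as in [HLY]. The use of this system for mirror periods and the integration over the torus are due to Batyrev [B]. Matching coefficients in such equations is a standard device, and the ratios $b_m/b_0$ are, up to sign, a case of the series of [SST], Proposition 3.4.13. Our observation is only that, once $s(m)\ge0$, the equation indexed by $m$ itself leads from $b_0$ to $b_m$ in one step. No term order, recursion or study of leading exponents is then required.

As in [L], the theorem lets one solve for the Chern classes.

**Corollary.** *Let $P_k$ be the part of degree $k$ in the Taylor series of $\log C$. For $k\ge2$,*

$$\mathrm{ch}_k(TV)=\frac{(-1)^{k-1}}{(k-1)!\,\zeta(k)}\,P_k(J).$$

*Thus $C$ determines the Chern classes of $V$ in $H^*(V,\mathbf R)$. For $n=3$ the identities (0.1) hold.*

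**Proof.** Take logarithms in the Lemma, and apply

$$\log\Gamma(1+z)=-\gamma z+\sum_{k\ge2}(-1)^k\zeta(k)\frac{z^k}k$$

to the Chern roots of $V$. Their $k$-th power sum is $k!\,\mathrm{ch}_k(TV)$, which gives the formula. Since $c_1=0$, Newton's identities recover all the $c_k$. In particular $\mathrm{ch}_2=-c_2$ and $\mathrm{ch}_3=c_3/2$. Hence $Q_2=\zeta(2)c_2$ and $Q_3=\zeta(3)c_3$, and (0.4) becomes (0.1). $\square$

## 3. Concluding remarks

**1. Examples.** For the quintic in $\mathbf P^4$ we have $K_{111}=5$ and

$$C(\rho)=\frac{\Gamma(1+5\rho)}{\Gamma(1+\rho)^5}=1+10\zeta(2)\rho^2-40\zeta(3)\rho^3+\cdots.$$

Formula (0.4) gives the familiar values $\int_Vc_2J=50$ and $\int_Vc_3=-200$. This confirms the constant $1/(6\zeta(3))$ in (0.1), which is printed as $6/\zeta(3)$ in (2.9) of the arXiv version of [L].

Next let $X=S\times\mathbf P^2$, where $S$ is the plane blown up at its three torus-fixed points. The closed Kähler cone of $X$ has dimension five and six edges, so $(**)$ fails. The theorem above still applies.

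**2. The period determines $C(\rho)$.** In [HKTY] and [L], $C(\rho)$ is defined by writing the coefficients as ratios of factorials of linear forms and passing to $\Gamma$-functions. A routine argument shows that the choice of such an expression does not matter.

The open cone on which all $\ell_i>0$ is non-empty, because the origin is interior to $\Delta$. Suppose two such expressions are defined and agree at the lattice points of this cone. After cancellation, the quotient of their $\Gamma$-extensions is $R=\prod_\lambda\Gamma(1+\lambda)^{e_\lambda}$. Here the $e_\lambda$ are non-zero integers, and the $\lambda$ are distinct integral linear forms, positive on the cone.

If this product is not empty, choose a lattice point $m$ of the cone at which the values $\lambda(m)$ are distinct, and let $q$ be the largest of them. For all integers $N\ge1$,

$$1=\frac{R((N+1)m)}{R(Nm)}=\prod_\lambda\ \prod_{j=1}^{\lambda(m)}\big(\lambda(m)N+j\big)^{e_\lambda}.$$

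The right side is a rational function of $N$ with a zero or a pole at $N=-1/q$, so it cannot be identically $1$. Hence the product is empty and $R=1$.
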